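\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[margin=3.2cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\SIP}{\text{\normalfont SIP}}
\newcommand{\VN}{\Lambda_N}
\newcommand{\VNh}{\widehat\Lambda_N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\stat}{\mu^N_{\mathrm{stat}}}

\title[Inclusion process with slow boundary: a short proof]{Symmetric inclusion process with slow boundary:\\
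a short proof of hydrodynamics and hydrostatics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the hydrodynamic and hydrostatic limits of Franceschini, Gon\c{c}alves and Sau for the open symmetric inclusion process with slow boundary, under their hypotheses and in all three boundary regimes. The first limit is obtained by solving one scalar linear equation for each Fourier mode. The second comes from the stationarity identity for a single quadratic observable. Neither tightness of the fields nor decay of correlations is needed, and convergence holds in mean, locally uniformly in time, in a negative Sobolev norm.
\end{abstract}

\maketitle

\section{Introduction}

In the \emph{symmetric inclusion process} ($\SIP$), particles perform random walks and are attracted by the particles at neighboring sites. The model goes back to \cite{GKR}, and its version with reservoirs is studied in \cite{CGGR}. As Baldasso, Menezes, Neumann and Souza \cite{BMNS} had done for exclusion, Franceschini, Gon\c{c}alves and Sau \cite{FGS} slowed down the reservoirs of a chain of length $N$ by a factor $N^{-\beta}$, $\beta\ge0$. They proved that the density follows the heat equation with Dirichlet ($\beta<1$), Robin ($\beta=1$) or Neumann ($\beta>1$) boundary conditions, and they identified the limiting density in the steady state. The model is delicate because its occupation variables are unbounded and its steady state is not explicit.

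The proof of the hydrodynamic limit in \cite{FGS} consists of one argument for $\beta\ge1$ and another for $\beta<1$. The latter needs corrected test functions and Mitoma's tightness criterion, and both rely on a uniqueness theorem for equations in nuclear spaces. The proof of the hydrostatic limit starts from the sign and an integral representation of the stationary two-point correlations, taken from \cite{FRS}. It passes from two dual particles to one by a lookdown construction, and estimates the lifetime of that particle through Brownian local times.

Other routes have been found for related problems. Dello Schiavo, Portinale and Sau \cite{DPS} treat exclusion and inclusion in Lipschitz domains of dimension at least two, by means of mild solutions and convergence of random walk semigroups; their results concern finite-dimensional distributions. For exclusion, Tsunoda \cite{Ts} replaces correlation estimates by an entropy argument on two time scales. For an exclusion process with energy, Da Cunha \cite{DC} observes that the dynamics propagates a variance bound for the density field, and that such a bound suffices for the hydrostatic limit. This is the closest precedent for our Proposition~\ref{prop:cov}.

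Our proof rests on the fact that a linear observable of the centered configuration has linear drift, and noise bounded by its Dirichlet energy (Lemma~\ref{lem:basic}). We apply this fact to three test functions.
\begin{enumerate}[label=(\roman*)]
\item A \emph{discrete harmonic function} bounds the time integral of the centered occupation variable at an end of the chain (Lemma~\ref{lem:boundary}).
\item An \emph{eigenfunction of the limiting Laplacian} is a cosine, and hence an exact eigenfunction of the discrete Laplacian in the bulk. The corresponding mode solves a scalar linear equation, up to a martingale and two boundary terms controlled by (i). Summing over modes gives the hydrodynamic limit.
\item A \emph{top eigenvector of the stationary covariance matrix} shows that this matrix is bounded uniformly in $N$. This gives the hydrostatic limit.
\end{enumerate}

Several ingredients are borrowed. The centering around the stationary profile, the moment bounds by duality and the Dynkin martingales are those of \cite{FGS}. Step (i) is the classical device of bounding an additive functional through a Poisson equation (see, e.g., \cite{KV}), and it takes over the role of the corrected test functions of \cite{FGS}. Summation over modes in a negative Sobolev norm is standard in fluctuation theory \cite[Chapter~11]{KL}. Step (iii) is a familiar way of estimating the solution of a Lyapunov matrix equation (see \cite{KMA} for bounds of this type). No lemma of the papers above is assumed. We use only Dynkin's formula, Doob's inequality, basic facts on countable Markov chains and the completeness of Sturm--Liouville eigenfunctions.

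The model, its duality and the test functions are recalled in Section~\ref{sec:setting}. The two theorems are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}. For completeness, Appendix~\ref{app:eigen} lists the eigenfunctions and Appendix~\ref{app:duality} checks the known two-particle duality relation.

\section{Setting}\label{sec:setting}

Throughout, $\alpha,\alpha_L,\alpha_R,\vartheta_L,\vartheta_R>0$ and $\beta\ge0$ are fixed, and $N\ge3$. The dependence on $N$ is often left implicit.

\subsection{Open symmetric inclusion process}

Let $\VN\coloneqq\{1,\dots,N-1\}$ and $\VNh\coloneqq\{0,\dots,N\}$, and write $x\sim y$ if $|x-y|=1$. The edges of $\VNh$ carry the conductances $c_{xy}=c_{yx}$ given by
\[
c_{0,1}\coloneqq\alpha_LN^{2-\beta},\qquad c_{N-1,N}\coloneqq\alpha_RN^{2-\beta},\qquad c_{x,x+1}\coloneqq\alpha N^2\quad(1\le x\le N-2).
\]
For a configuration $\eta\in\N_0^{\VN}$, define $D(x)=D(x,\eta)$ by
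\[
D(0)\coloneqq\vartheta_L,\qquad D(N)\coloneqq\vartheta_R,\qquad D(x)\coloneqq\eta(x)/\alpha\quad(x\in\VN).
\]
The open $\SIP$ $\{\eta_t:t\ge0\}$ is the Markov chain in which, for $x\sim y$ in $\VNh$,
\begin{equation}\label{eq:rates}
\text{a particle moves from $x$ to $y$ at rate}\quad \alpha\,c_{xy}\,D(x)\,\big(1+D(y)\big).
\end{equation}
A move out of $0$ or $N$ creates a particle, and a move into $0$ or $N$ removes one. These are the rates of \cite{FGS}: they equal $N^2\eta(x)(\alpha+\eta(y))$ in the bulk, $N^{2-\beta}\alpha_L\vartheta_L(\alpha+\eta(1))$ for creation at $1$, and $N^{2-\beta}\alpha_L(1+\vartheta_L)\eta(1)$ for removal at $1$, and similarly on the right. We write $\cL$ for the generator and $\Gamma F\coloneqq\cL(F^2)-2F\cL F$, so that $\Gamma F$ is the sum over all moves of the rate times the squared increment of $F$.

For fixed $N$, the number of particles is dominated by a pure birth process with affine rates, which has moments of all orders. Hence the chain does not explode. Moreover, for every polynomial $F$ and every deterministic initial configuration, Dynkin's martingale $F(\eta_t)-F(\eta_0)-\int_0^t\cL F(\eta_s)\,\dd s$ is square integrable, with predictable quadratic variation $\int_0^t\Gamma F(\eta_s)\,\dd s$. Random initial data are handled by integrating over $\eta_0$.

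\subsection{Duality}\label{sec:duality}

Let $A$ generate the random walk on $\VNh$ absorbed at $0$ and $N$:
\[
Af(x)\coloneqq\1_{\{x\in\VN\}}\sum_{y\sim x}c_{xy}\big(f(y)-f(x)\big).
\]
Let $B$ be the Markov generator on $\VNh\times\VNh$ given by
\[
Bg(x,y)\coloneqq Ag(\cdot,y)(x)+Ag(x,\cdot)(y)+N^2\1_{\{x,y\in\VN,\ x\sim y\}}\big(g(x,x)+g(y,y)-2g(x,y)\big).
\]
Set $D(x,y)\coloneqq D(x)D(y)$, except that $D(x,x)\coloneqq\frac{\eta(x)(\eta(x)-1)}{\alpha(\alpha+1)}$ for $x\in\VN$. The duality relations of \cite{CGGR} for one and two particles read
\begin{equation}\label{eq:duality}
\cL D(x)=AD(x),\qquad \cL D(x,y)=BD(x,y),\qquad x,y\in\VNh,
\end{equation}
where $\cL$ acts on $\eta$, and $A$ and $B$ act on the sites. The first holds because the net rate from $y$ to $x$ in \eqref{eq:rates} is $\alpha c_{xy}(D(y)-D(x))$. The second is checked in Appendix~\ref{app:duality}.

Call a law $\mu$ on configurations \emph{$\kappa$-bounded} if
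\[
E_\mu[D(x)]\le\kappa\qquad\text{and}\qquad E_\mu[D(x,y)]\le\kappa^2\qquad\text{for all }x,y\in\VNh.
\]
By \eqref{eq:duality}, these expectations evolve under the stochastic matrices $e^{tA}$ and $e^{tB}$. Therefore
\begin{equation}\label{eq:preserved}
\text{if the law of $\eta_0$ is $\kappa$-bounded, then so is the law of $\eta_t$, for all $t\ge0$.}
\end{equation}
In particular, the chain started from the empty configuration has bounded first moments. Being irreducible, it is positive recurrent, and its law converges as $t\to\infty$ to the unique stationary measure $\stat$.

\subsection{Test function spaces}

Consider $-\alpha\,\dd^2/\dd u^2$ on $[0,1]$ with the boundary conditions
\begin{equation}\label{eq:bc}
\begin{aligned}
&\text{Dirichlet }(\beta<1):&& G(0)=G(1)=0,\\
&\text{Robin }(\beta=1):&& \alpha G'(0)=\alpha_LG(0),\quad -\alpha G'(1)=\alpha_RG(1),\\
&\text{Neumann }(\beta>1):&& G'(0)=G'(1)=0.
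\end{aligned}
\end{equation}
(The derivative at $1$ in the Robin condition of \cite{FGS} is the inward one, that is, $-G'(1)$.) In each case, $L^2([0,1])$ has an orthonormal basis of eigenfunctions $\psi_k$, $k\in\N_0$, with eigenvalues $\lambda_k$, of the form
\begin{equation}\label{eq:eigen}
\psi_k(u)=a_k\cos(\omega_ku-\phi_k),\qquad \lambda_k=\alpha\omega_k^2,\qquad k\pi\le\omega_k\le(k+1)\pi,\qquad 0<a_k\le\sqrt2;
\end{equation}
see Appendix~\ref{app:eigen}. Put
\[
\|F\|_m^2\coloneqq\sum_{k\ge0}(1+\lambda_k)^m\langle\psi_k,F\rangle^2,\qquad m\in\Z.
\]
As in \cite{FGS}, $\mathscr S$ is the Fr\'echet space of those $G\in L^2([0,1])$ for which all these norms are finite, and $\mathscr S'$ is its strong dual. The eigenfunction expansion of $G\in\mathscr S$ converges in $\mathscr S$ and, by \eqref{eq:eigen}, uniformly with all its derivatives. Thus $\mathscr S'$ contains all finite measures on $[0,1]$. Each $F\in\mathscr S'$ is determined by its coefficients $\langle\psi_k,F\rangle$, and has $\|F\|_{-m}<\infty$ for some $m$.

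\section{Hydrodynamic and hydrostatic limits}\label{sec:results}

The stationary profile is $h\coloneqq\vartheta_L+(\vartheta_R-\vartheta_L)\,p$, where, for $u\in[0,1]$,
\[
p(u)\coloneqq u\quad(\beta<1),\qquad
p(u)\coloneqq\frac{\frac{\alpha}{\alpha_L}+u}{\frac{\alpha}{\alpha_L}+1+\frac{\alpha}{\alpha_R}}\quad(\beta=1),\qquad
p(u)\coloneqq\frac{\alpha_R}{\alpha_L+\alpha_R}\quad(\beta>1).
\]
We identify $h$ with $h(u)\,\dd u\in\mathscr S'$.

\begin{definition}[\textsc{solutions in $\mathscr S'$}]\label{def:solution}
A path $\vartheta\in\mathcal C([0,\infty),\mathscr S')$ solves the Dirichlet, Robin or Neumann problem, according to the value of $\beta$, with initial condition $\vartheta_0\in\mathscr S'$ if
\[
\langle G,\vartheta(t)-h\rangle=\langle G,\vartheta_0-h\rangle+\int_0^t\langle\alpha G'',\vartheta(s)-h\rangle\,\dd s,\qquad G\in\mathscr S,\ t\ge0.
\]
\end{definition}

The choice $G=\psi_k$ forces
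\begin{equation}\label{eq:solution}
\langle\psi_k,\vartheta(t)-h\rangle=e^{-\lambda_kt}g_k,\qquad g_k\coloneqq\langle\psi_k,\vartheta_0-h\rangle.
\end{equation}
Conversely, if $\|\vartheta_0-h\|_{-m}<\infty$, then \eqref{eq:solution} defines a path that is continuous in $\|\cdot\|_{-m}$ and satisfies the equation, term by term in the expansion of $G$. So the solution exists and is unique.

\subsection{Main results}

The empirical density field is
\[
\mathscr X^N_t\coloneqq\frac1N\sum_{x\in\VN}\eta_t(x)\,\delta_{x/N}.
\]
The following are Theorems 3.1 and 3.2 of \cite{FGS}, with a stronger mode of convergence.

\begin{theorem}[\textsc{hydrodynamic limit}]\label{th:dyn}
Let $\beta\ge0$ and $\vartheta_0\in\mathscr S'$. Start the process from laws $\mu^N$ such that:
\begin{enumerate}[label={\normalfont(\alph*)}]
\item $\langle G,\mathscr X^N_0\rangle\to\alpha\langle G,\vartheta_0\rangle$ in probability, for every $G\in\mathscr S$;
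\item for some $\kappa>0$, all the $\mu^N$ are $\kappa$-bounded.
\end{enumerate}
Let $\vartheta$ be the solution with initial condition $\vartheta_0$. Then, for every $T>0$,
\begin{equation}\label{eq:main}
\E\Big[\sup_{t\le T}\big\|\mathscr X^N_t-\alpha\vartheta(t)\big\|_{-3}\Big]\underset{N\to\infty}{\longrightarrow}0.
\end{equation}
In particular, $\mathscr X^N_\cdot$ converges weakly to $\alpha\vartheta(\cdot)$ in $\mathcal D([0,\infty),\mathscr S')$.
\end{theorem}

\begin{theorem}[\textsc{hydrostatic limit}]\label{th:stat}
Let $\beta\ge0$ and start the process from $\stat$. Then the conclusions of Theorem~\ref{th:dyn} hold with $\vartheta(t)\equiv h$.
\end{theorem}

\section{Proofs}\label{sec:proofs}

Below, $C$ denotes constants that may depend on the fixed parameters, on $\kappa$ and on $T$, but never on $N$ or on the mode index $k$.

We first center the configuration. Let $p_N(0)\coloneqq0$, $p_N(N)\coloneqq1$ and
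\[
p_N(x)\coloneqq\frac{N^{\beta-1}\frac{\alpha}{\alpha_L}+\frac{x-1}N}{N^{\beta-1}\big(\frac{\alpha}{\alpha_L}+\frac{\alpha}{\alpha_R}\big)+\frac{N-2}N},\qquad x\in\VN.
\]
The product $c_{x,x+1}(p_N(x+1)-p_N(x))$ is the same on every edge, so $Ap_N=0$. The formula also shows that $0\le p_N\le1$ and $\max_{x\in\VN}|p_N(x)-p(x/N)|\to0$. Hence $h_N\coloneqq\vartheta_L+(\vartheta_R-\vartheta_L)p_N$ satisfies $Ah_N=0$ and
\begin{equation}\label{eq:profile}
\frac1N\sum_{x\in\VN}G(\tfrac xN)\,h_N(x)\longrightarrow\langle G,h\rangle,\qquad G\in\mathscr S.
\end{equation}
Define $\zeta\coloneqq\alpha(D-h_N)$. This function vanishes at $0$ and $N$, and $\zeta(x)=\eta(x)-\alpha h_N(x)$ on $\VN$.

Vectors $f\in\R^{\VN}$ are always extended by zero to $\{0,N\}$, and $f\cdot g$ is their Euclidean product. On such vectors $A$ is a symmetric matrix, and
\[
\cE(f)\coloneqq-f\cdot Af=\sum_{x=0}^{N-1}c_{x,x+1}\big(f(x+1)-f(x)\big)^2>0\qquad\text{for }f\ne0.
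\]

\begin{lemma}[\textsc{drift and noise}]\label{lem:basic}
For all $f\in\R^{\VN}$, we have $\cL(f\cdot\zeta)=Af\cdot\zeta$. If $\mu$ is $\kappa$-bounded, then
\[
E_\mu\big[\Gamma(f\cdot\zeta)\big]\le2\alpha\kappa(1+\kappa)\,\cE(f)\qquad\text{and}\qquad\max_{x\in\VN}E_\mu\big[\zeta(x)^2\big]\le C.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:duality} and $Ah_N=0$, we have $\cL\zeta=A\zeta$, and $A$ is symmetric. A move across the edge $\{x,y\}$ changes $f\cdot\zeta$ by $\pm(f(y)-f(x))$. By \eqref{eq:rates}, such moves have total rate $\alpha c_{xy}(D(x)+D(y)+2D(x,y))$, whose mean is at most $2\alpha\kappa(1+\kappa)c_{xy}$. Summing over edges gives the first bound. The second follows from $\eta(x)^2=\alpha(\alpha+1)D(x,x)+\alpha D(x)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:dyn}}

Let $Z_t(f)\coloneqq\frac1Nf\cdot\zeta_t$, and write $\|\cdot\|_{L^2}$ for the $L^2$ norm of a random variable. Dynkin's formula reads
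\begin{equation}\label{eq:dynkin}
Z_t(f)=Z_0(f)+\int_0^tZ_s(Af)\,\dd s+M_t(f).
\end{equation}
By assumption (b) and \eqref{eq:preserved}, Lemma~\ref{lem:basic} applies at all times. Together with Doob's inequality, it gives
\begin{equation}\label{eq:apriori}
\|\zeta_t(x)\|_{L^2}\le C,\qquad\|Z_t(f)\|_{L^2}\le C\max|f|,\qquad\E\Big[\sup_{t\le T}M_t(f)^2\Big]\le\frac{C\,\cE(f)}{N^2}.
\end{equation}

\subsubsection{The boundary sites}

\begin{lemma}[\textsc{boundary integrals}]\label{lem:boundary}
For $x\in\{1,N-1\}$, the integral $I_t(x)\coloneqq\int_0^t\zeta_s(x)\,\dd s$ satisfies
\[
\E\Big[\sup_{t\le T}I_t(x)^2\Big]\le C\min\{1,N^{\beta-1}\}.
\]
\end{lemma}

\begin{proof}
By symmetry, take $x=N-1$. Let $f$ be the restriction of $p_N$ to $\VN$. Its extension by zero differs from $p_N$ only at $N$, so $Af=-\alpha_RN^{2-\beta}\1_{\{x\}}$ and $\cE(f)\le\alpha_RN^{2-\beta}\le\alpha_RN^2$. Thus \eqref{eq:dynkin} becomes
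\[
\alpha_RN^{1-\beta}I_t(x)=Z_0(f)-Z_t(f)+M_t(f).
\]
By \eqref{eq:apriori}, the right-hand side has $L^2$ norm at most $C$ for $t\le T$, and so does $I_t(x)$ itself. Hence $\|I_t(x)\|_{L^2}\le C\min\{1,N^{\beta-1}\}$. Finally, $I_t(x)^2=2\int_0^tI_s(x)\zeta_s(x)\,\dd s$, so
\[
\E\Big[\sup_{t\le T}I_t(x)^2\Big]\le2\int_0^T\|I_s(x)\|_{L^2}\,\|\zeta_s(x)\|_{L^2}\,\dd s\le C\min\{1,N^{\beta-1}\}.\qedhere
\]
\end{proof}

\subsubsection{A single mode}

Fix $k$, and let $f(x)\coloneqq\psi_k(x/N)$ for $x\in\VN$. Since $\psi_k(u+\frac1N)+\psi_k(u-\frac1N)=2\cos(\omega_k/N)\psi_k(u)$, we have exactly
\begin{equation}\label{eq:Af}
Af=-\lambda_k^Nf+N\big(b_L\1_{\{1\}}+b_R\1_{\{N-1\}}\big),
\end{equation}
where $\lambda_k^N\coloneqq2\alpha N^2(1-\cos(\omega_k/N))$ lies in $[0,\lambda_k]$ and tends to $\lambda_k$, and
\begin{align*}
b_L&\coloneqq\alpha N\big(\psi_k(\tfrac1N)-\psi_k(0)\big)-\alpha_LN^{1-\beta}\psi_k(\tfrac1N),\\
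b_R&\coloneqq\alpha N\big(\psi_k(1-\tfrac1N)-\psi_k(1)\big)-\alpha_RN^{1-\beta}\psi_k(1-\tfrac1N).
\end{align*}
By \eqref{eq:eigen}, $|\psi_k|\le\sqrt2$ and $|\psi_k'|\le C(1+k)$; if $\beta<1$, then also $\psi_k(0)=\psi_k(1)=0$. Therefore, for all $\beta\ge0$,
\[
|b_L|+|b_R|\le C(1+k),\qquad\text{and hence, by \eqref{eq:Af},}\qquad\cE(f)\le CN(1+k)^2.
\]
If $\beta\ge1$, then $b_L,b_R\to0$ as $N\to\infty$, by the boundary conditions \eqref{eq:bc}.

Inserting \eqref{eq:Af} into \eqref{eq:dynkin} gives the scalar equation
\begin{equation}\label{eq:scalar}
Z_t(f)=Z_0(f)-\lambda_k^N\int_0^tZ_s(f)\,\dd s+R_t,\qquad R_t\coloneqq M_t(f)+b_LI_t(1)+b_RI_t(N-1).
\end{equation}
By \eqref{eq:apriori} and Lemma~\ref{lem:boundary},
\begin{equation}\label{eq:R}
\E\Big[\sup_{t\le T}|R_t|\Big]\le\frac{C(1+k)}{\sqrt N}+C\big(|b_L|+|b_R|\big)\min\{1,N^{(\beta-1)/2}\}.
\end{equation}
This is at most $C(1+k)$, and it tends to zero as $N\to\infty$: in the last term, $|b_L|+|b_R|\to0$ if $\beta\ge1$, and the minimum tends to zero if $\beta<1$. The solution of \eqref{eq:scalar} is
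\[
Z_t(f)=e^{-\lambda_k^Nt}Z_0(f)+R_t-\lambda_k^N\int_0^te^{-\lambda_k^N(t-s)}R_s\,\dd s,
\]
so that $|Z_t(f)-e^{-\lambda_k^Nt}Z_0(f)|\le2\sup_{s\le T}|R_s|$ for $t\le T$.

By assumption (a) and \eqref{eq:profile}, $Z_0(f)\to\alpha g_k$ in probability. Since $\|Z_0(f)\|_{L^2}\le C$, the convergence also holds in $L^1$, and $|g_k|\le C$. We now compare $\langle\psi_k,\mathscr X^N_t\rangle=Z_t(f)+\frac\alpha Nf\cdot h_N$ with \eqref{eq:solution} and get
\begin{align*}
e_k^N\coloneqq\E\Big[\sup_{t\le T}\big|\langle\psi_k,\mathscr X^N_t-\alpha\vartheta(t)\rangle\big|\Big]
\le{}&2\,\E\Big[\sup_{t\le T}|R_t|\Big]+\E\big|Z_0(f)-\alpha g_k\big|\\
&+\alpha|g_k|\sup_{t\le T}\big|e^{-\lambda_k^Nt}-e^{-\lambda_kt}\big|+\alpha\big|\tfrac1Nf\cdot h_N-\langle\psi_k,h\rangle\big|.
\end{align*}
All four terms tend to zero, by \eqref{eq:R}, the $L^1$ convergence above, $\lambda_k^N\to\lambda_k$ and \eqref{eq:profile}, respectively. The last three are bounded by $C$. Thus
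\begin{equation}\label{eq:mode}
e_k^N\le C(1+k)\qquad\text{and}\qquad\lim_{N\to\infty}e_k^N=0.
\end{equation}

\subsubsection{Summing the modes}

The $\ell^2$ norm is bounded by the $\ell^1$ norm, so the expectation in \eqref{eq:main} is at most
\[
\sum_{k\ge0}(1+\lambda_k)^{-3/2}e_k^N\le C\sum_{k\ge0}(1+k)^{-3}e_k^N.
\]
This tends to zero by \eqref{eq:mode} and dominated convergence, which proves \eqref{eq:main}.

Since $|\langle G,F\rangle|\le\|G\|_3\|F\|_{-3}$, every continuous seminorm on $\mathscr S'$ is bounded by a multiple of $\|\cdot\|_{-3}$. Skorokhod distances are bounded by uniform ones. Hence, by \eqref{eq:main}, every neighborhood of $\alpha\vartheta(\cdot)$ in $\mathcal D([0,\infty),\mathscr S')$ contains $\mathscr X^N_\cdot$ with probability tending to one. This implies weak convergence.\qed

\subsection{Proof of Theorem \ref{th:stat}}

It suffices to verify assumptions (a) and (b) of Theorem~\ref{th:dyn} for $\stat$, with $\vartheta_0=h$ and $\kappa\coloneqq\max\{\vartheta_L,\vartheta_R\}$.

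\subsubsection{Assumption {\normalfont(b)}}

The Dirac measure at the empty configuration is $\kappa$-bounded. Start the process there and let $t\to\infty$ in \eqref{eq:preserved}. By Fatou's lemma, $\stat$ is $\kappa$-bounded.

\subsubsection{Assumption {\normalfont(a)}}

\begin{proposition}[\textsc{stationary covariance bound}]\label{prop:cov}
For all $f\in\R^{\VN}$,
\[
E_{\stat}\big[(f\cdot\zeta)^2\big]\le\alpha\kappa(1+\kappa)\,f\cdot f.
\]
\end{proposition}

\begin{proof}
We must bound the largest eigenvalue $\sigma$ of the symmetric matrix $\Sigma(x,y)\coloneqq E_{\stat}[\zeta(x)\zeta(y)]$, $x,y\in\VN$. Choose $f\ne0$ with $\Sigma f=\sigma f$, and let $F\coloneqq(f\cdot\zeta)^2$. By Lemma~\ref{lem:basic},
\[
\cL F=2(f\cdot\zeta)(Af\cdot\zeta)+\Gamma(f\cdot\zeta).
\]
Both $F$ and $\cL F$ are polynomials of degree at most two, so they are integrable by (b). Stationarity and Lemma~\ref{lem:basic} then give
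\[
0=E_{\stat}[\cL F]=2\,Af\cdot\Sigma f+E_{\stat}\big[\Gamma(f\cdot\zeta)\big]\le2\big(\alpha\kappa(1+\kappa)-\sigma\big)\,\cE(f).
\]
Since $\cE(f)>0$, we conclude that $\sigma\le\alpha\kappa(1+\kappa)$.
\end{proof}

For $G\in\mathscr S$, the proposition with $f(x)=G(x/N)/N$ yields
\[
E_{\stat}\bigg[\Big(\langle G,\mathscr X^N_0\rangle-\frac\alpha N\sum_{x\in\VN}G(\tfrac xN)\,h_N(x)\Big)^2\bigg]\le\frac{\alpha\kappa(1+\kappa)\sup|G|^2}{N}.
\]
With \eqref{eq:profile}, this proves (a) for $\vartheta_0=h$. By \eqref{eq:solution}, the solution with this initial condition is $\vartheta(t)\equiv h$, and Theorem~\ref{th:dyn} applies.\qed

\begin{remark}[\textsc{sharpness}]
If $\vartheta_L=\vartheta_R=\kappa$, then $\stat$ is a product of negative binomial laws with variance $\alpha\kappa(1+\kappa)$ (see \cite{CGGR}), and Proposition~\ref{prop:cov} is an equality. Its proof uses no spectral gap. This is why the regime $\beta>1$, in which the total mass relaxes on a longer time scale, needs no separate treatment.
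\end{remark}

\appendix

\section{Eigenfunctions}\label{app:eigen}

The problems \eqref{eq:bc} are regular Sturm--Liouville problems, so their normalized eigenfunctions form an orthonormal basis of $L^2([0,1])$ \cite[Chapter~7]{CL}. In the Dirichlet case, $\psi_k(u)=\sqrt2\sin((k+1)\pi u)$. In the Neumann case, $\psi_0=1$ and $\psi_k(u)=\sqrt2\cos(k\pi u)$ for $k\ge1$.

In the Robin case, integration by parts shows that the eigenvalues are positive. For $\omega>0$, let $\phi_L\coloneqq\arctan\frac{\alpha_L}{\alpha\omega}$ and $\phi_R\coloneqq\arctan\frac{\alpha_R}{\alpha\omega}$. The condition at $0$ selects the multiples of $\cos(\omega u-\phi_L)$. The condition at $1$ then reads $\omega=k\pi+\phi_L+\phi_R$ for some $k\in\N_0$. The right-hand side decreases in $\omega$ and takes values in $(k\pi,(k+1)\pi)$, so each $k$ gives exactly one root $\omega_k$, and it lies in this interval. At a root,
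\[
\int_0^1\cos^2(\omega u-\phi_L)\,\dd u=\frac12+\frac{\sin2\phi_L+\sin2\phi_R}{4\omega}\ge\frac12.
\]
Hence $a_k\le\sqrt2$, and \eqref{eq:eigen} holds in all cases.

\section{Duality for two particles}\label{app:duality}

We check the second identity in \eqref{eq:duality}. Let $V_{xy}\coloneqq D(x)+D(y)+2D(x)D(y)$, so that moves across the edge $\{x,y\}$ have total rate $\alpha c_{xy}V_{xy}$. Recall that $\alpha D(x)^2=(\alpha+1)D(x,x)+D(x)$ for $x\in\VN$.

Let $x\ne y$. Unless $x$ and $y$ are neighbors in $\VN$, no move changes both $D(x)$ and $D(y)$, and
\[
\cL D(x,y)=D(y)\,AD(x)+D(x)\,AD(y)=BD(x,y).
\]
If they are neighbors in $\VN$, the product rule has the extra term $-N^2V_{xy}$. In addition, $D(y)AD(x)$ exceeds $AD(\cdot,y)(x)$ by $\alpha N^2(D(y)^2-D(y,y))=N^2(D(y,y)+D(y))$, and likewise with $x$ and $y$ exchanged. These three terms add up to $N^2(D(x,x)+D(y,y)-2D(x,y))$, which is the last term of $BD(x,y)$.

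If $x=y\in\{0,N\}$, both sides vanish. If $x=y\in\VN$, then
\begin{align*}
(\alpha+1)\,\cL D(x,x)&=\sum_{z\sim x}c_{xz}\Big[\big(2\alpha D(x)-1\big)\big(D(z)-D(x)\big)+V_{xz}\Big]\\
&=2(\alpha+1)\sum_{z\sim x}c_{xz}\big(D(x,z)-D(x,x)\big)=(\alpha+1)\,BD(x,x).
\end{align*}

\end{document}
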